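\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fm}{\mathfrak m}
\newcommand{\C}{\mathbb C}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\PW}{\mathrm{PW}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\wh}{\widehat}

\begin{document}

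\title[The $L^p$ Paley-Wiener Theorem for Vector Bundles]{The Paley-Wiener Theorem for $L^p$-Schwartz Sections of Vector Bundles over Noncompact Symmetric Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X=G/K$ be a Riemannian symmetric space of the noncompact type, with $G$ linear, and let $0<p<2$. We determine the Fourier image of the $L^p$-Schwartz space of sections of an arbitrary homogeneous vector bundle over $X$. It consists of the rapidly decreasing holomorphic functions on finitely many explicit tubes that satisfy the Arthur-Campoli relations inside these tubes. The rank is arbitrary and the sections need not be $K$-finite. As an application we compute the $L^p$-spectrum of the Laplacian on every homogeneous vector bundle.

The proof avoids residue calculus. It uses products of spherical functions with matrix coefficients of finite dimensional representations, and a decomposition of holomorphic functions on tubes which is proved in an appendix.
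\end{abstract}

\maketitle

\section{Introduction}

\subsection{The $L^p$ Paley-Wiener Theorem}

A Paley-Wiener theorem translates the decay of a function into holomorphy of its Fourier transform. On a semisimple Lie group $G$ the two ends of the scale are understood. Compactly supported functions were treated by Arthur \cite{A2} and Delorme \cite{D2}, and the Harish-Chandra Schwartz space $\cC^2(G)$ by Arthur \cite{A1}.

Between these lie the spaces $\cC^p(G)$, $0<p<2$, which govern $L^p$ analysis on $G$. Their Fourier image was found by Trombi and Varadarajan \cite{TV} for $K$-biinvariant functions, with a short proof by Anker \cite{An}, and by Eguchi \cite{E} for functions on $X=G/K$. Trombi \cite{Tr} treated $K$-finite functions in real rank one, and Barker \cite{B} the group $\mathrm{SL}(2,\mathbb R)$. To our knowledge, apart from special cases, the problem has remained open for nontrivial bundles in higher rank.

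The difficulty appears already for line bundles. For their Paley-Wiener theorem on compact symmetric spaces, Ho and \'Olafsson \cite{HO} had to estimate Heckman-Opdam hypergeometric functions with some negative multiplicities. On the noncompact side such multiplicities produce lower dimensional components of the Plancherel measure \cite{Sh}. For a general bundle, a section is a sum of wave packets from several cuspidal series. These wave packets need not lie in $\cC^p$ individually, and the decay of their sum comes from cancellation.

In this article we solve the problem for all homogeneous vector bundles, $G$ being connected and linear. Let $T$ be the convex hull of the Weyl group orbit of $(2/p-1)\rho$. For each cuspidal series we consider the parameters $\nu$ with $\re\nu\in T$. We show that a family of Schwartz holomorphic functions on these tubes is the Fourier transform of an $L^p$-Schwartz section if and only if it satisfies the linear relations that hold between derivatives of matrix coefficients at points of the tubes (Theorem \ref{main}). In particular, this describes the $K$-finite part of $\cC^p(G)$. We do not treat functions that are $K$-finite on neither side, or nonlinear groups.

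As an application, the $L^p$-spectrum of the Laplacian on any homogeneous bundle is an explicit finite union of parabolic regions and points (Theorem \ref{spec}). For functions this is due to Taylor \cite{Ta}, and for forms on real hyperbolic space to Charalambous and Lu \cite{CL}.

\subsection{Minimal $K$-Types}

As in Delorme's proof of Arthur's theorem \cite{D2}, we treat the series one at a time, in the order given by their minimal $K$-types. The main new step is to prescribe the transform on the minimal $K$-types of one series (Proposition \ref{key}).

Anker's idea \cite{An} is to cut the transform into pieces of exponential type. It does not apply directly, because a compactly supported function which realizes such a piece on one series may be exponentially large on the others. We construct functions of the correct size by multiplying biinvariant functions with matrix coefficients of a finite dimensional representation. The use of tensor products to reach the spherical principal series goes back to Wallach, see \cite{W1,W2}. Our construction works in one chamber at a time and only up to a polynomial factor. Proposition \ref{decomp} removes both restrictions.

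\subsection{Plan of the Article}

Section \ref{prelim} fixes notation and states the results that we quote. In Section \ref{sec:pw} we state the main theorem and prove its two easy parts. Section \ref{sec:min} treats a single series, and Section \ref{sec:surj} completes the proof of surjectivity. The application is in Section \ref{sec:spec}. Appendix \ref{app} contains the Euclidean analysis.

\section{Notation and Preliminaries}\label{prelim}

\subsection{Schwartz spaces}

Let $G$ be a connected noncompact semisimple Lie group contained in a complexification. Let $K$ be a maximal compact subgroup and $P=MAN$ a minimal parabolic subgroup. The symbols $\fa$, $\fa^+$, $W$, $\rho$ have their usual meaning. We identify $\fa$ and $\fa^*$ by the Killing form, whose bilinear extension is $(\cdot,\cdot)$. For $x\in G$ define $x^+\in\overline{\fa^+}$ by $x\in K\exp(x^+)K$. Fix $0<p<2$ and put
\[
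\lambda=(2/p-1)\rho,\qquad T=T^p=\conv(W\lambda),\qquad h(H)=\max_{\nu\in T}\nu(H).
\]
The space $\cC^p=\cC^p(G)$ consists of the smooth functions $f$ with
\[
\sup_x\,(1+|x^+|)^n e^{(\rho+\lambda)(x^+)}|L_uR_vf(x)|<\infty
\]
for all $n$ and all $u,v\in U(\mathfrak g)$. It is a Fr\'echet algebra under convolution, which we write as a product.

Let $\cH$ be the algebra of distributions on $G$ that are supported in $K$ and $K$-finite on both sides. It acts on all $(\mathfrak g,K)$-modules, and on $\cC^p$ from both sides. A finite set $\Gamma$ of $K$-types defines an idempotent $e_\Gamma\in\cH$. The algebra $\cH_\Gamma=e_\Gamma\cH e_\Gamma$ is a finitely generated module over the center $Z$ of $U(\mathfrak g)$. If $\cE_\tau=G\times_KE_\tau$, then
\[
\cC^pe_\Gamma=\bigoplus_{\tau\in\Gamma}\cC^p(X;\cE_\tau)\otimes E_\tau^* .
\]
So it suffices to describe the Fourier image of $\cC^pe_\Gamma$.

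\subsection{Functions on tubes}\label{tubes}

Let $Q=M_QA_QN_Q$ be a parabolic subgroup with $A_Q\subset A$. Averaging over the Weyl group of $M_Q$ shows that $T_Q=T\cap\fa_Q^*$ is the orthogonal projection of $T$. Hence its support function is $h|_{\fa_Q}$. Put $\cT_Q=T_Q+i\fa_Q^*$.

For a Fr\'echet space $E$, let $\cS(\cT_Q;E)$ be the space of holomorphic $E$-valued functions on the interior of $\cT_Q$ all of whose derivatives extend continuously to $\cT_Q$ and decrease rapidly. Such a function has a Taylor series at every point of $\cT_Q$. We have $\cS(\cT_Q;E)=\cS(\cT_Q)\wh\otimes E$. If $\fa_Q=0$ this space is $E$.

The roots cut $\fa_Q$ into chambers $C$, which correspond to the parabolic subgroups $Q_C$ with Levi component $M_QA_Q$. A polynomial on $\fa_{Q,\C}^*$ is \emph{split} if it is a nonzero product of real affine functions. It is \emph{$C$-regular} if it is split and has no zero on $\overline C$.

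Let $\cD$ be the Fr\'echet space of Fourier-Laplace transforms $\int g(H)e^{\nu(H)}dH$ of smooth functions $g$ supported in the closed unit ball of $\fa_Q$. Consider series
\begin{equation}\label{series}
\sum_k e^{\nu(H_k)}m_k(\nu),\qquad\text{where}\quad \sum_k(1+|H_k|)^ne^{h(H_k)}\|m_k\|<\infty
\end{equation}
for all $n$ and all continuous seminorms on $\cD$. They converge in $\cS(\cT_Q)$. Let $\cS_C$ be the space of sums of such series with all $H_k\in\overline C$.

\subsection{Cuspidal series}

For a discrete series representation $\omega$ of $M_Q$, let $\pi_{Q,\omega,\nu}$ act by left translation on the functions with $f(xman)=a^{-\nu-\rho_Q}\omega(m)^{-1}f(x)$. Choose one pair $(Q_j,\omega_j)$ for each conjugacy class of pairs $(M_Q,\omega)$, and write $\pi_{j,\nu}$, $\fa_j$, $\cT_j$. By restriction to $K$, the spaces $I_j\subset I_j^\infty$ of $K$-finite and of smooth vectors do not depend on $\nu$.

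Let $\cP_j$ be the ring of polynomials on $\fa_{j,\C}^*$ and $\wh\cP_{j,\nu}$ its completion at $\nu$. Then $\cH$ acts on $\cP_j\otimes I_j$ by a representation $\pi_j$, and $\cP_j$ is finite over $Z$.

The \emph{length} $|\delta|$ of a $K$-type is the norm of its highest weight plus $2\rho_K$. The $K$-types of least length in $I_j$ are its \emph{minimal} $K$-types, and their length $\ell(j)$ is the \emph{level} of $j$. Let $e_j\in\cH$ be the corresponding idempotent and put $U_j=e_jI_j$.

Let $\varphi_\xi$ be the spherical functions. Since $\omega_j$ is tempered, for $v\in I_j$ and unit vectors $v^*$ of type $\delta$ we have the standard estimates
\begin{equation}\label{coeff}
\begin{split}
|\langle\pi_{j,\nu}(x)v,v^*\rangle|&\le c_v(1+|\delta|)^n\varphi_{\re\nu}(x),\\
\varphi_\xi(x)&\le c(1+|x^+|)^ne^{(\lambda-\rho)(x^+)}\qquad(\xi\in T).
\end{split}
\end{equation}
A Harish-Chandra module is \emph{$p$-tempered} if its $K$-finite matrix coefficients satisfy a bound of the second form. Thus all subquotients of $\pi_{j,\nu}$ are $p$-tempered if $\nu\in\cT_j$. We quote the following results.

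\begin{theorem}\label{facts}
\begin{enumerate}
\item Every $K$-type is minimal for exactly one $j$. In particular $e_jI_k=0$ if $k\ne j$ and $\ell(k)\ge\ell(j)$.
\item If $\re\nu\notin T$, then no subquotient of $\pi_{j,\nu}$ containing a minimal $K$-type is $p$-tempered.
\item There is a countable set $\Lambda\subset(0,\infty)$ such that $U_j$ generates $\pi_{j,\nu}$, unless $(\nu,\alpha)\in-\Lambda$ for some root $\alpha$ of $\fa_j$ in $N_{Q_j}$.
\item For generic $\nu$, the representation $\pi_{j,\nu}$ is irreducible. For each chamber $C$ there is an isomorphism $A_C(\nu)$ of it onto $\pi_{Q_C,\omega_j,\nu}$ which is rational in $\nu$ on each $K$-type and independent of $\nu$ on $U_j$.
\item The stabilizer $W_j$ of $\omega_j$ in the Weyl group of $\fa_j$ acts on $\End U_j$ by algebra automorphisms in such a way that
\[\pi_j(e_j\cH e_j)=(\cP_j\otimes\End U_j)^{W_j}.\]
\item A Harish-Chandra module whose $K$-types all have length $>r$ is a subquotient of a finite sum of successive derivatives in $\nu$ of cuspidal series representations of level $>r$.
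\end{enumerate}
\end{theorem}

\begin{proof}
Part (1) is due to Vogan \cite{V1,V2}. He also shows that, for $\re\nu$ in the closed dominant chamber, the irreducible quotients are exactly the constituents containing minimal $K$-types, and that these $K$-types generate. Together with Langlands' lemma on leading exponents \cite[Ch.~5]{W1}, this gives (2).

For (3), pass from $Q_j$ to a parabolic subgroup for which $\re\nu$ is dominant, crossing only walls with $\re(\nu,\alpha)<0$. At each wall the two representations are induced from opposite series of a Levi subgroup in which the parameter is one dimensional modulo the center. By \cite{SV} these series are irreducible, hence isomorphic, unless $(\nu,\alpha)$ lies in a countable set of real numbers.

Parts (4) and (5) are due to Delorme \cite{D1} and Clozel and Delorme \cite{CD}; see also \cite[\S1]{D2}. Part (6) is due to Delorme and Souaifi \cite[Th\'eor\`eme 3]{DS}.
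\end{proof}

An algebraic set contained in a countable union of hyperplanes is contained in finitely many of them. So (3), Nakayama's lemma and the Nullstellensatz give the following. If $C$ is the chamber of $Q_j$ and $V\subset I_j$ is finite dimensional, then
\begin{equation}\label{gen}
bV\subset\cP_j\,\pi_j(\cH)U_j\quad\text{for some $C$-regular }b .
\end{equation}

\begin{lemma}\label{kernel}
Let $\Gamma$ consist of all $K$-types of length $\le R$, and let $r\le R$. Let $J_r\subset\cH_\Gamma$ be the ideal generated by the $e_k$ with $\ell(k)\le r$. Then $J_r$ is the common kernel of the $\pi_k$ with $\ell(k)>r$.
\end{lemma}

\begin{proof}
Let $a$ lie in the common kernel. By (4) and (6), $a$ annihilates every Harish-Chandra module without $K$-types of length $\le r$. For a maximal ideal $\fm\subset Z$, the quotient of $\cH e_\Gamma$ by $\cH J_r+\fm^n\cH e_\Gamma$ is such a module. Hence $a\in J_r+\fm^n\cH_\Gamma$ for all $\fm$ and $n$, and $a\in J_r$ by Krull's theorem. The other inclusion is clear.
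\end{proof}

\subsection{The spherical principal series}

Write $\pi^0_\xi=\pi_{P,1,\xi}$, acting on $C^\infty(K/M)$. Let $A_w(\xi)$ be the intertwining operator from $\pi^0_\xi$ to $\pi^0_{w\xi}$ that fixes the constant function $1$.

\begin{theorem}\label{spherical}
\begin{enumerate}
\item Let $m$ be the Fourier-Laplace transform of a $W$-invariant test function on $\fa$ with support in a compact convex $W$-invariant set $\Omega$. Then $\pi^0_\xi(u)1=m(\xi)1$ for a biinvariant test function $u$ supported in $K\exp(\Omega)K$. Each derivative of $u$ is bounded by $c\,\varphi_0\sup_{\xi\in i\fa^*}(1+|\xi|)^n|m(\xi)|$, with $c$ and $n$ independent of $m$ and $\Omega$.
\item For $0<q<2$, the map $u\mapsto\pi^0_\xi(u)1$ is a topological isomorphism of $\cC^q(G/K)$ onto the space of $\Psi\in\cS(T^q+i\fa^*;C^\infty(K/M))$ with $\Psi(w\xi)=A_w(\xi)\Psi(\xi)$ for all $w$.
\item For each $q$ there is a product $b$ of functions $(\xi,\alpha)+c$, with $\alpha$ a positive root and $c>0$, such that every $b(\xi)A_w(\xi)$ is holomorphic on a uniform neighborhood of $T^q+i\fa^*$. There its norm on the $K$-type $\delta$ is bounded by a polynomial in $|\xi|$ and $|\delta|$.
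\end{enumerate}
\end{theorem}

\begin{proof}
Part (1) is the Paley-Wiener theorem with convex supports together with the inversion formula, see \cite{An}. Part (2) is Eguchi's theorem \cite{E}. For (3), factor $A_w$ into rank one operators. Their eigenvalues are $\pm\prod_i(c_i-z)/(c_i+z)$, where $z=(\xi,\alpha)/(\alpha,\alpha)$ and the $c_i$ form at most two arithmetic progressions in $\frac12\mathbb Z_{>0}$, of length $O(|\delta|)$; see \cite[Ch.~III, \S11]{H}.
\end{proof}

\section{The Paley-Wiener Theorem}\label{sec:pw}

Fix a finite set $\Gamma$ of $K$-types and put $V_j=e_\Gamma I_j$. These spaces are finite dimensional, and only finitely many are nonzero. The Fourier transform of $f\in\cC^pe_\Gamma$ is the family
\[
\wh f_j(\nu)=\pi_{j,\nu}(f)|_{V_j},\qquad\nu\in\cT_j .
\]

\begin{definition}
The space $\PW^p_\Gamma$ consists of the families $\phi=(\phi_j)$, with $\phi_j\in\cS(\cT_j;\Hom(V_j,I_j^\infty))$, that satisfy the following \emph{Arthur-Campoli relations}. Take finitely many points $\nu_i\in\cT_{j_i}$, constant coefficient operators $D_i$, and vectors $v_i\in V_{j_i}$, $v_i^*\in I_{j_i}$. If
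\[
\sum_iD_i\langle\pi_{j_i,\nu}(x)v_i,v_i^*\rangle\big|_{\nu=\nu_i}=0\quad\text{for all }x\in G,
\]
then $\sum_iD_i\langle\phi_{j_i}(\nu)v_i,v_i^*\rangle\big|_{\nu=\nu_i}=0$.
\end{definition}

This is a Fr\'echet space. The function of $x$ in the definition is analytic, so it vanishes if and only if $\cH$ annihilates it. By linear algebra the relations are therefore equivalent to the following condition.
\begin{quote}
(AC) Given a finite set $\Gamma'$ of $K$-types, finitely many points of the tubes and an integer $n$, there is $a\in e_{\Gamma'}\cH e_\Gamma$ such that $\pi_j(a)$ and $e_{\Gamma'}\phi_j$ agree to order $n$ at these points.
\end{quote}

\begin{theorem}[Paley-Wiener Theorem]\label{main}
For every $0<p<2$ and every finite set $\Gamma$ of $K$-types, the Fourier transform is a topological isomorphism
\[
\cC^pe_\Gamma\xrightarrow{\ \cong\ }\PW^p_\Gamma .
\]
More precisely:
\begin{enumerate}
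\item it maps $\cC^pe_\Gamma$ continuously into $\PW^p_\Gamma$;
\item it is injective;
\item every $\phi\in\PW^p_\Gamma$ equals $\wh f$ for some $f\in\cC^pe_\Gamma$.
\end{enumerate}
\end{theorem}

\begin{remark}
Let $X$ be Hermitian and let $\chi$ be a character of $K$. On $\chi$-bicovariant functions, $\wh f_j(\nu)$ is the $\chi$-spherical transform at $\nu+\nu_j$, for a fixed $\nu_j\in\fa^*$. Moreover $\cH_{\{\chi\}}\cong S(\fa)^W$. So in this case the image consists of the Schwartz holomorphic functions on the tubes $\nu_j+\cT_j$ which agree with a $W$-invariant polynomial to any given order at any given finite set of points.
\end{remark}

\begin{proof}[Proof of Parts (1) and (2)]
The density of Haar measure in polar coordinates is $O(e^{2\rho(x^+)})$. So \eqref{coeff} bounds the component of $\wh f_j(\nu)$ of type $\delta$, for $\nu\in\cT_j$, by a seminorm of $f$ times a power of $1+|\delta|$. Cauchy's estimate on polydiscs of radius $(1+|x^+|)^{-1}$ gives the same bound for the derivatives in $\nu$.

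The Casimir element of $G$ acts in $\pi_{j,\nu}$ by $(\nu,\nu)$ plus a constant. Applying its powers, and those of the Casimir element of $K$, to $f$ gives rapid decay in $\nu$ and $\delta$. The Arthur-Campoli relations follow by integration against $f$. This proves (1). Part (2) follows from Harish-Chandra's Plancherel theorem.
\end{proof}

Part (3) occupies the next two sections. The continuity of the inverse then follows from the open mapping theorem.

\section{Realization of a Single Series}\label{sec:min}

In this section $j$ is fixed and omitted. Thus $Q=Q_j$, $e=e_j$, $U=U_j$, $\cP=\cP_j$, $\cT=\cT_j$. For a chamber $C$, write $\pi^C_\nu$ for $\pi_{Q_C,\omega,\nu}$ and $I_C$ for its space. We identify $U$ with $eI_C$ by Theorem \ref{facts}(4). Then
\[
\beta(f)(\nu)=\pi^C_\nu(f)|_U,\qquad f\in e\,\cC^pe\ \text{ or }\ f\in e\cH e,
\]
does not depend on $C$.

\subsection{Passage to the spherical series}

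Fix $C$. Neither $\cC^p$ nor $T$ depends on the choice of positive roots, so we may assume that $P\subset Q_C$. Then $\overline C\subset\overline{\fa^+}$.

\begin{lemma}\label{theta}
There exist an irreducible finite dimensional $G$-module $F$ with lowest restricted weight $-\mu$, a strictly dominant $\kappa\in\fa^*$ with $\kappa=\mu$ on $\fa_Q$, and a continuous surjection
\[\Theta:C^\infty(K/M)\otimes F\to I_C^\infty\]
which intertwines $\pi^0_{\nu+\kappa}\otimes F$ with $\pi^C_\nu$ for every $\nu\in\fa_{Q,\C}^*$.
\end{lemma}

\begin{proof}
By Casselman's theorem, $\omega$ is a quotient of a minimal principal series of $M_Q$, with parameters $\sigma\in\wh M$ and $\nu_0\perp\fa_Q$. Here $\nu_0$ is real, since $\omega$ has real infinitesimal character. Induction in stages gives a surjection $\pi_{P,\sigma,\nu+\nu_0}\to\pi^C_\nu$ which does not depend on $\nu$ in the compact picture. It is onto on smooth vectors by the Casselman-Wallach theorem \cite[Ch.~11]{W2}.

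Next, $\sigma^*$ occurs in an irreducible algebraic representation of the connected group $Z_{G_\C}(\fa)$. Twist this representation by a large even power of $\det\mathrm{Ad}|_{\mathfrak n}$, which is trivial on $M$. Its highest weight then becomes dominant for $G_\C$. Dualizing the resulting $G$-module gives $F$ with a $P$-surjection $\mathrm{pr}:F\to\sigma\otimes e^{-\mu}$, where $\mu$ is as dominant as we wish.

The map $y\otimes v\mapsto y(k)\,\mathrm{pr}(k^{-1}v)$ is a surjection $\pi^0_\xi\otimes F\to\pi_{P,\sigma,\xi-\mu}$. Compose the two surjections and put $\kappa=\mu+\nu_0$.
\end{proof}

Let $(v_a)$ be a basis of $F$. Put $s_a=\Theta(1\otimes v_a)$ and write $x^{-1}v_{a'}=\sum_ac_{aa'}(x)v_a$. All derivatives of $c_{aa'}$ are $O(e^{\mu(x^+)})$. For $u$ of sufficiently fast decay, the equivariance of $\Theta$ gives
\begin{equation}\label{transfer}
\Theta\big(\pi^0_{\nu+\kappa}(u)1\otimes v_{a'}\big)=\sum_a\pi^C_\nu(u\cdot c_{aa'})s_a ,
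\end{equation}
where the dot is the pointwise product.

The vectors $s_a$ generate $\pi^C_\nu$ whenever $1$ generates $\pi^0_{\nu+\kappa}$. Apply \eqref{gen} to both $\pi^C$ and $\pi^0$. Since $\kappa+\overline C$ is strictly dominant, we obtain a $C$-regular $b_1$ with
\begin{equation}\label{both}
b_1s_a\in\cP\,\pi^C(\cH e)U,\qquad b_1U\subset\sum_a\cP\,\pi^C(e\cH)s_a .
\end{equation}

We also need to remove symmetry conditions. Fix $Y\in\fa^+$ and expand
\[
\prod_{w\ne1}(\zeta-w\xi)(Y)=\sum_iq_i(\xi)q_i^*(\zeta)
\]
with polynomials $q_i,q_i^*$ on $\fa_\C^*$. Let $b_0(\xi)$ be the value of this product at $\zeta=\xi$. Then $\nu\mapsto b_0(\nu+\kappa)$ is $C$-regular. For a $C^\infty(K/M)$-valued function $\Psi$ put
\begin{equation}\label{sym}
\Psi_i(\xi)=\sum_wq_i^*(w\xi)A_{w^{-1}}(w\xi)\Psi(w\xi).
\end{equation}
The cocycle relation and the choice of $q_i,q_i^*$ give
\begin{equation}\label{unsym}
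\Psi_i(w\xi)=A_w(\xi)\Psi_i(\xi),\qquad\sum_iq_i\Psi_i=b_0\Psi .
\end{equation}
If the values of $\Psi$ are constant functions, the operators $A_w$ can be omitted.

\subsection{The minimal $K$-types}

\begin{proposition}\label{key}
Every element of $\cS(\cT)\otimes U$ is a finite sum $\sum_l\beta(f_l)\eta_l$ with $f_l\in e\,\cC^pe$ and $\eta_l\in\cP\otimes U$.
\end{proposition}

\begin{proof}
These sums form a $\cP$-module. By Proposition \ref{decomp}, it suffices to find for each $C$ a $C$-regular $b_C$ such that this module contains $b_C\cS_C\otimes U$.

Write $\xi=\xi_Q+\xi^Q$ for the decomposition of $\xi\in\fa_\C^*$ along $\fa_Q^*$ and its orthogonal complement. Fix a Fourier-Laplace transform $m_0$ of a test function on the complement with $m_0(\kappa^Q)=1$. For $H\in\overline C$ and $m\in\cD$ put
\[
\Psi(\xi)=e^{(\xi-\mu)(H)}\,m(\xi_Q-\kappa_Q)\,m_0(\xi^Q).
\]
Then $\Psi(\nu+\kappa)=e^{\nu(H)}m(\nu)$. The function $\Psi$ is the transform of a test function supported in $H+B$, where $B$ is a fixed ball. On $i\fa^*$ it is rapidly decreasing, with bounds $e^{-\mu(H)}\|m\|$ for suitable seminorms on $\cD$.

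Apply Theorem \ref{spherical}(1) to the $W$-invariant functions $\Psi_i$ of \eqref{sym}. We obtain biinvariant functions $u_i$, supported where $x^+\in\conv(WH)+B$, whose derivatives are bounded by $c\,e^{-\mu(H)}\|m\|\varphi_0$. Since $H$ is dominant, on this support we have
\[
\mu(x^+)\le\mu(H)+c,\qquad\lambda(x^+)\le h(H)+c .
\]
The first inequality shows that the derivatives of $u_i\cdot c_{aa'}$ are bounded by $c\|m\|\varphi_0$. The second then shows that each seminorm of $u_i\cdot c_{aa'}$ in $\cC^p$ is at most
\begin{equation}\label{size}
c\,(1+|H|)^ne^{h(H)}\|m\|,
\end{equation}
with $c$, $n$ and $\|\cdot\|$ independent of $H$ and $m$. By \eqref{transfer} and \eqref{unsym},
\[
b_0(\nu+\kappa)e^{\nu(H)}m(\nu)\,s_{a'}=\sum_{i,a}q_i(\nu+\kappa)\,\pi^C_\nu(u_i\cdot c_{aa'})s_a .
\]

By \eqref{size} we can sum this identity over a series \eqref{series}. Thus for every $m\in\cS_C$ there are $f_{iaa'}\in\cC^p$ with
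\[
b_0(\nu+\kappa)m(\nu)\,s_{a'}=\sum_{i,a}q_i(\nu+\kappa)\,\pi^C_\nu(f_{iaa'})s_a .
\]
Now use the second inclusion of \eqref{both} on the left and the first on the right. This shows that $b_C=b_0(\,\cdot+\kappa)b_1^2$ has the required property.
\end{proof}

The module $\cP\otimes U$ is finitely generated over $\beta(e\cH e)$. So the $\eta_l$ may be taken to be a fixed set of generators, and Proposition \ref{key} gives a continuous surjection $(e\,\cC^pe)^n\to\cS(\cT)\otimes U$. By the open mapping theorem, null sequences lift to null sequences.

\subsection{Arbitrary smooth vectors}

Put $\cM=\cP\,\pi(\cH)U\subset\cP\otimes I$, and define $\cM_C\subset\cP\otimes I_C$ in the same way. By Theorem \ref{facts}(4), $A_C$ is an isomorphism of $\cM$ onto $\cM_C$.

\begin{proposition}\label{vector}
Let $\psi\in\cS(\cT;I^\infty)$. Assume that, at every $\nu\in\cT$, the Taylor series of each $K$-isotypic component of $\psi$ lies in $\wh\cP_\nu\cM$. Then $\psi$ is a finite sum $\sum_l\pi(f_l)\eta_l$ with $f_l\in\cC^pe$ and $\eta_l\in\cP\otimes U$.
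\end{proposition}

\begin{proof}
Let $\cN_C$ be the $\cP$-module of finite sums $\sum_l\pi^C(f_l)\eta_l$ of this form. We first find a $C$-regular $b_C$ with
\begin{equation}\label{generic}
b_C\,\cS(\cT;I_C^\infty)\subset\cN_C .
\end{equation}
Take $q$ so small that $\kappa+T\subset T^q$ and $\cC^q\cdot c_{aa'}\subset\cC^p$. Let $b_2$ be the polynomial of Theorem \ref{spherical}(3) for this $q$.

By Lemma \ref{factor} and Grothendieck's description of completed tensor products, any element of $\cS(\cT;I_C^\infty)$ can be written as
\[
g(\nu+\kappa)\sum_k\gamma_km_k(\nu)y_k .
\]
Here $g\in\cS(T^q+i\fa^*)$ and $\sum|\gamma_k|<\infty$, while $m_k\to0$ in $\cS(\cT)$ and $y_k\to0$ in $I_C^\infty$. Write $y_k=\sum_{a'}\Theta(y_{ka'}\otimes v_{a'})$ with $y_{ka'}\to0$.

Apply \eqref{sym} to $\Psi=b_2\,g\,y_{ka'}$. By Theorem \ref{spherical}(2) and (3), the resulting $\Psi_i$ are the transforms of functions $u_{kia'}\in\cC^q(G/K)$, which tend to $0$ as $k\to\infty$. By \eqref{transfer} and \eqref{unsym},
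\[
(b_0b_2g)(\nu+\kappa)\,y_k=\sum_{i,a,a'}q_i(\nu+\kappa)\,\pi^C_\nu(u_{kia'}\cdot c_{aa'})s_a .
\]
Multiply by $b_1m_k$. By \eqref{both} and Proposition \ref{key},
\[
q_i(\,\cdot+\kappa)\,b_1m_ks_a=\sum_l\pi^C(f_{kial})\eta_l ,
\]
where the $\eta_l$ are fixed and $f_{kial}\to0$ in $\cC^pe$. Convolution is continuous on $\cC^p$, so we can sum over $k$ with the weights $\gamma_k$. This proves \eqref{generic} with $b_C=(b_0b_2)(\,\cdot+\kappa)\,b_1$.

Now let $\psi$ be as in the statement, and let $C_0$ be the chamber of $Q$. By \eqref{generic}, $b_{C_0}\psi=\sum_l\pi(f_l)\eta_l$. For any chamber $C$, the function $\sum_l\pi^C(f_l)\eta_l$ belongs to $\cS(\cT;I_C^\infty)$, and on each $K$-type it equals $b_{C_0}A_C\psi$. Its Taylor series are divisible by $b_{C_0}$, because $A_C\cM\subset\cP\otimes I_C$. Lemma \ref{division} gives $A_C\psi\in\cS(\cT;I_C^\infty)$.

Applying \eqref{generic} again, we get $b_CA_C\psi\in\cN_C$, and hence $b_C\psi\in\cN_{C_0}$. Finally, $b_C(\nu)\ne0$ if $\re\nu\in\overline C$. So the $b_C$ have no common zero and generate the unit ideal of $\cP$. Therefore $\psi\in\cN_{C_0}$.
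\end{proof}

\section{The Surjectivity}\label{sec:surj}

If $\Gamma\subset\Gamma'$, extension by zero embeds $\PW^p_\Gamma$ in $\PW^p_{\Gamma'}$. If $f\in\cC^pe_{\Gamma'}$ has such an extension as its transform, then so does $fe_\Gamma$. We may therefore assume that $\Gamma$ consists of all $K$-types of length $\le R$.

\subsection{The local form of the relations}

The following lemma shows that the relations inside the tubes suffice.

\begin{lemma}\label{formal}
Let $\phi\in\PW^p_\Gamma$ and $\ell(j)=r\le R$. Assume that $\phi_k=0$ whenever $\ell(k)>r$. Then, at every $\nu\in\cT_j$, the Taylor series of each $K$-isotypic component of $\phi_j$ lies in $\wh\cP_{j,\nu}\,\pi_j(\cH e_j\cH e_\Gamma)$.
\end{lemma}

\begin{proof}
Increase $R$ so that $\Gamma$ contains the $K$-type in question, and replace $\phi$ by $e_\Gamma\phi$. At the end we multiply on the right by the original $e_\Gamma$.

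Let $\fm\subset Z$ be the kernel of the infinitesimal character of $\pi_{j,\nu}$. Let $\wh\cH$ and $\wh J_s$ be the $\fm$-adic completions of $\cH_\Gamma$ and $J_s$. There are finitely many pairs $(k,\nu')$ with $\ell(k)\le R$ and this infinitesimal character. We call them \emph{points}, and we call a point \emph{inner} if $\re\nu'\in T$. At each point, $\wh\cH$ acts on $\wh\cP_{k,\nu'}\otimes V_k$. Completion is exact, so by Lemma \ref{kernel}
\begin{equation}\label{ker}
\wh J_s=\{a\in\wh\cH\mid a\text{ acts as zero at all points of level}>s\}.
\end{equation}

The algebra $\wh\cH$ is finite over a complete local ring, hence semiperfect. Its simple modules are the nonzero spaces $e_\Gamma L$, where $L$ is an irreducible $(\mathfrak g,K)$-module annihilated by $\fm$. Choose a primitive idempotent $\epsilon_L$ for each of them, and let the level of $L$ be the least length of its $K$-types. By Nakayama's lemma, $\epsilon_L$ acts as zero at $(k,\nu')$ unless $L$ is a constituent of $\pi_{k,\nu'}$. Decomposing the $e_k$ into primitive idempotents shows that $\wh J_s$ is generated by the $\epsilon_L$ with $L$ of level $\le s$.

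By (AC), for each $n$ the elements of $\cH_\Gamma/\fm^n\cH_\Gamma$ that agree with $\phi$ modulo $\fm^n$ at all inner points form a nonempty finite dimensional affine space. The inverse limit of these spaces is nonempty. So some $a\in\wh\cH$ agrees with the Taylor series of $\phi$ at all inner points. Choose such an $a$ in $\wh J_s$, with the level $s\ge r$ as small as possible. We claim that $s=r$.

Suppose that $s>r$, and let $s'$ be the level preceding $s$. Write $a=a_0+a_1+a_2$ with $a_0\in\wh J_{s'}$. Here $a_1$ lies in the ideal generated by the $\epsilon_L$ with $L$ of level $s$ and $p$-tempered, and $a_2$ lies in the ideal generated by the remaining $\epsilon_L$ of level $s$.

At inner points all constituents are $p$-tempered, so $a_2$ acts there as zero. Hence $a_0+a_1$ also agrees with $\phi$ at all inner points. Moreover, $a_1$ acts as zero at the following points:
\begin{itemize}
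\item at the inner points of level $s$, because $\phi$ and $a_0$ vanish there;
\item at the other points of level $s$, by Theorem \ref{facts}(2);
\item at all points of level $>s$, because $a_1\in\wh J_s$.
\end{itemize}
By \eqref{ker}, $a_1\in\wh J_{s'}$. Then $a_0+a_1\in\wh J_{s'}$, which contradicts the choice of $s$.

Thus $a\in\wh J_r$. By Theorem \ref{facts}(1), $\pi_j(J_r)=\pi_j(\cH_\Gamma e_j\cH_\Gamma)$, and the lemma follows.
\end{proof}

\subsection{Descent on the level}

\begin{proposition}\label{step}
Under the assumptions of Lemma \ref{formal} there is $f\in\cC^pe_j\cH e_\Gamma$ with $\wh f_j=\phi_j$.
\end{proposition}

\begin{proof}
We again omit $j$. Let $\cM^\vee\subset\cP\otimes V^*$ be the $\cP$-module generated by the forms $y^*\circ\pi(t)$, with $y^*\in U^*$ and $t\in e\cH e_\Gamma$. It is the analogue of $e_\Gamma\cM$ for the contragredient series.

By Theorem \ref{facts}(4), the isomorphism class of $\cM^\vee$ does not depend on the chamber. Each $\nu$ has $-\re\nu$ in some closed chamber. For that chamber, Theorem \ref{facts}(3) shows that the module coincides near $\nu$ with the ambient free module. Hence $\cM^\vee$ is projective. By \eqref{gen} it contains $b(\cP\otimes V^*)$ for some split $b$.

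Choose generators $y_i^*\circ\pi(t_i)$ of $\cM^\vee$ and a dual basis. The forms of the dual basis can be written as $y\mapsto\langle y,z_i\rangle/b$ with $z_i\in\cP\otimes V$. Then
\[
\phi=\sum_i\psi_i\otimes\big(y_i^*\circ\pi(t_i)\big),\qquad\psi_i=\phi z_i/b .
\]
By Lemma \ref{formal}, the Taylor series of the components of $\phi z_i$ lie in $b\,\wh\cP_\nu\cM$. So $\psi_i\in\cS(\cT;I^\infty)$ by Lemma \ref{division}, and Proposition \ref{vector} applies to $\psi_i$. We obtain a finite sum
\[
\phi=\sum_l\pi(f_l)\,B_l\,\pi(t_l),\qquad f_l\in\cC^pe,\quad B_l\in\cP\otimes\End U,\quad t_l\in e\cH e_\Gamma .
\]

By Theorem \ref{facts}(5), the average of $B_l$ over $W_j$ equals $\beta(a_l)$ for some $a_l\in e\cH e$. Put $f=\sum_lf_la_lt_l$. For $a\in e\cH$ and $a'\in e_\Gamma\cH e$ we have
\[
\pi(a)\,\phi\,\pi(a')=\sum_l\beta(af_l)\,B_l\,\beta(t_la').
\]
By (AC) and Theorem \ref{facts}(5), the left side and all the factors $\beta(\cdot)$ are $W_j$-equivariant. Averaging over $W_j$ therefore gives $\pi(a)\phi\,\pi(a')=\pi(a)\wh f\,\pi(a')$. For generic $\nu$ the representation $\pi_\nu$ is irreducible, so this implies $\phi(\nu)=\wh f(\nu)$. By continuity, $\phi=\wh f$ on $\cT$.
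\end{proof}

\begin{proof}[Proof of Part (3) of Theorem \ref{main}]
Let $r$ be the highest level on which $\phi$ is nonzero. For each $j$ of level $r$, take $f_j$ from Proposition \ref{step}. By Theorem \ref{facts}(1), the transform of $f_j$ vanishes on every series $k\ne j$ of level $\ge r$. So $\phi-\sum_j\wh{f_j}$ belongs to $\PW^p_\Gamma$ and vanishes on all levels $\ge r$. There are only finitely many levels $\le R$, and the theorem follows by induction.
\end{proof}

\section{The $L^p$-Spectrum of the Laplacian}\label{sec:spec}

Let $\Delta$ be minus the Casimir operator. On differential forms it is the Hodge Laplacian, by Kuga's lemma. Define $c_j$ by $\pi_{j,\nu}(\Delta)=c_j-(\nu,\nu)$. On $L^p(X;\cE_\tau)$ we regard $-\Delta$ as the generator of the heat semigroup.

\begin{theorem}\label{spec}
Let $\tau$ be a $K$-type and $1\le p<2$. The spectrum of $\Delta$ on $L^p(X;\cE_\tau)$ is
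\[
\Sigma_p=\bigcup_{j:\ \tau\subset I_j}\{c_j-(\nu,\nu)\mid\nu\in\cT_j\}.
\]
If $p>1$, the spectrum on $L^{p'}(X;\cE_\tau)$ is the same.
\end{theorem}

\begin{proof}
Take $\Gamma=\{\tau\}$ and work on $L^p(G)e_\Gamma$. The set $\Sigma_p$ is closed. For $z\notin\Sigma_p$ put $\theta(s)=e^{z-s}/(s-z)$. The family $\theta(\pi_{j,\nu}(\Delta))e_\Gamma$ is rapidly decreasing on the tubes. It satisfies (AC), since $\theta$ can be interpolated by polynomials to any order at finitely many points. By Theorem \ref{main} it is the transform of some $f\in e_\Gamma\cC^pe_\Gamma$.

The function $|f|$ has a biinvariant majorant that is integrable against $\varphi_\lambda$. So right convolution by $f$ is bounded on $L^p(G)$ by Herz's principle \cite{He}. By the Plancherel theorem, $(\Delta-z)f$ is the kernel of $e^{z-\Delta}$. Hence
\[
u\longmapsto\int_0^1e^{t(z-\Delta)}u\,dt+u*f
\]
is a bounded inverse of $\Delta-z$.

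Conversely, let $\nu$ be an interior point of $\cT_j$ (so $\nu=0$ if $\fa_j=0$). Then $\re\nu\in tT$ for some $t<1$. Since $\rho-\lambda=2\rho/p'$, the estimates \eqref{coeff} for $t\lambda$ show that the matrix coefficients of $\pi_{j,\nu}$ lie in $L^{p'}(G)$. So $c_j-(\nu,\nu)$ is an eigenvalue of the transpose of $\Delta$. As the spectrum is closed, it contains $\Sigma_p$. The last assertion follows by duality.
\end{proof}

\appendix

\section{Schwartz Functions on Tubes}\label{app}

We use the notation of Section \ref{tubes}. Put $\cS=\cS(\cT_Q)$, and let $\cP$ be the polynomial ring.

\begin{lemma}\label{division}
Let $b$ be split and $m\in\cS(\cT_Q;E)$. If the Taylor series of $m$ at every point of $\cT_Q$ is divisible by $b$, then $m/b\in\cS(\cT_Q;E)$.
\end{lemma}

\begin{proof}
By induction we may assume that $b$ is affine. If $b$ has no zero on $T_Q$, the claim is clear. Otherwise, since $T_Q$ is a polytope, for each $\nu\in\cT_Q$ there is $\nu_0\in\cT_Q$ with $b(\nu_0)=0$ and $|\nu-\nu_0|\le c|b(\nu)|$.

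Let $m_n$ be the Taylor polynomial of $m$ at $\nu_0$ of degree $n$. It is divisible by $b$. Write $m/b=m_n/b+(m-m_n)/b$ and apply Taylor's formula. For $0<|b(\nu)|\le1$, this bounds the derivatives of $m/b$ of order $\le n$ at $\nu$ by those of $m$ of order $\le n+1$ on the segment $[\nu_0,\nu]$. For $|b(\nu)|\ge1$ there is nothing to prove.
\end{proof}

The next lemma is a simple case of the method of Dixmier and Malliavin \cite{DM}.

\begin{lemma}\label{factor}
Let $\kappa+T\subset T^q$. Every $\psi\in\cS(\cT_Q;E)$ can be written as $g(\nu+\kappa)\psi'(\nu)$, with $g\in\cS(T^q+i\fa^*)$ and $\psi'\in\cS(\cT_Q;E)$.
\end{lemma}

\begin{proof}
Put $\psi_0=\psi$ and $\psi_n=(1-R_n^{-2}(\nu+\kappa,\nu+\kappa))\psi_{n-1}$. Choose $R_n\ge2^n(1+\max_{T^q}|\xi|)$ so large that the first $n$ seminorms of $\psi_n-\psi_{n-1}$ are at most $2^{-n}$. Then $\psi_n$ converges to some $\psi'$. The product
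\[
g(\xi)=\prod_n\big(1-R_n^{-2}(\xi,\xi)\big)^{-1}
\]
is holomorphic and rapidly decreasing on a uniform neighborhood of $T^q+i\fa^*$. By construction $\psi=g(\,\cdot+\kappa)\psi'$.
\end{proof}

\begin{proposition}\label{decomp}
If $b_C$ is $C$-regular for each chamber $C$, then
\[\cS=\sum_Cb_C\,\cS_C .\]
\end{proposition}

\begin{proof}
Each $\cS_C$ is a $\cP$-module, and so is $\mathcal Q=\cS/\sum_Cb_C\cS_C$. For a real affine subspace $S\subset\fa_Q^*$, possibly empty, let $\mathfrak i_S\subset\cP$ be its ideal. We prove by induction on $\dim S$ that
\begin{equation}\label{ind}
\mathcal Q=\mathfrak i_S\mathcal Q .
\end{equation}
The case $S=\fa_Q^*$ is the proposition.

If $S\cap T_Q=\emptyset$, some real affine function vanishes on $S$ and is positive on $T_Q$. It acts invertibly on $\cS$, so \eqref{ind} holds. Assume now that $S\cap T_Q\ne\emptyset$. We claim that
\begin{equation}\label{move}
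\cS=\mathfrak i_S\cS+\sum_{\overline C\cap S\ne\emptyset}\cS_C .
\end{equation}

By Fourier inversion on the boundary of the tube, any $m\in\cS$ is the Fourier-Laplace transform of a function whose derivatives decrease rapidly after multiplication by $e^{h}$. A partition of unity along a lattice then writes $m$ as a series \eqref{series}. We move each frequency $H$ of this series to a better position.

Among the real affine functions $L(\nu)=\nu(Y)-y$ that vanish on $S$, choose one that minimizes $h(H+Y)-y$. Let $\nu^*$ maximize $\nu(H)$ on $S\cap T_Q$. By linear programming duality the minimum equals $\nu^*(H)$. Taking a basic optimal solution, we may assume that $|Y|+|y|\le c|H|$. Put $H^*=H+Y$. Then
\[
\nu^*(H^*)=\nu^*(H)+y=h(H^*).
\]

Let $\alpha$ be a root of $\fa$ with $\alpha(H^*)>0$. Since $s_\alpha\nu^*\in T$, we have $s_\alpha\nu^*(H^*)\le\nu^*(H^*)$, that is, $(\nu^*,\alpha)\ge0$. Hence $H^*$ and $\nu^*$ lie in a common closed chamber $\overline C$ of $\fa_Q$. In particular $\overline C$ meets $S$. Now write
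\[
e^{\nu(H)}=e^{-y}e^{\nu(H^*)}-L(\nu)\int_0^1e^{-ty}e^{\nu(H+tY)}\,dt .
\]
By convexity and the choice of $L$,
\[
h(H+tY)-ty\le h(H)\qquad(0\le t\le1).
\]
So, after multiplication by the coefficients $m_k$, both terms can be summed over the series. The first gives elements of the spaces $\cS_C$ in \eqref{move}. The second gives an element of $\mathfrak i_S\cS$, as one sees by expanding $L$ in a fixed basis of the affine functions vanishing on $S$. This proves \eqref{move}.

Let $b$ be the product of the $b_C$ over the chambers with $\overline C\cap S\ne\emptyset$. By \eqref{move}, $b$ annihilates $\mathcal Q/\mathfrak i_S\mathcal Q$. By $C$-regularity, no affine factor $L$ of $b$ vanishes identically on $S$. Hence $\mathfrak i_S+(L)$ is the ideal of a smaller real affine subspace. By induction, $L$ acts surjectively on $\mathcal Q/\mathfrak i_S\mathcal Q$. So $b$ acts on this module both surjectively and as zero, which proves \eqref{ind}.
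\end{proof}

\end{document}
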